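\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\title{\bf Integral trees with given spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An integral graph is one whose adjacency eigenvalues are all integers.
We prove that the largest integral tree with spectral radius $\rho$ has $\big(\Theta(\rho^2/\log\rho)\big)^{\rho}$ vertices, and that the logarithm of the number of such trees obeys the same estimate.
Consequently, the largest connected integral graph with spectral radius $\rho$ has $\rho^{(2+o(1))\rho}$ vertices.
It is also shown that every tree with radius $r$ and maximum degree $\Delta$ lies in an integral tree with spectral radius $r+O(\sqrt{\Delta})$.

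\vspace{5mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C05, 05C35.
\end{abstract}

\section{Introduction}

All graphs in this article are finite and simple, and the {\sl order} of a graph is its number of vertices.
We write $A(G)$ for the adjacency matrix of a graph $G$ and put $\varphi(G)=\det(xI-A(G))$.
The {\sl eigenvalues} of $G$ are those of $A(G)$.
The largest one, $\lambda_1(G)$, is the {\sl spectral radius} of $G$, and every eigenvalue lies in $[-\lambda_1(G),\lambda_1(G)]$.
When every eigenvalue is an integer, $G$ is {\sl integral}.
The {\sl radius} of a tree is the least $r$ such that some vertex is within distance $r$ of all the others.
Logarithms are natural, and the constants implied by $O$ and $\Theta$ are absolute.

Harary and Schwenk \cite{har} asked which graphs are integral.
Much of the work on this question fixes a parameter which leaves finitely many candidates.
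A connected integral graph with spectral radius $\rho$ has maximum degree at most $\rho^2$.
It has at most $2\rho+1$ distinct eigenvalues, so its diameter is at most $2\rho$ \cite{bh}.
Hence there are finitely many such graphs, an argument which goes back to Cvetkovi\'c \cite{cve}.
For $\rho=3$, the thirteen regular ones were found in \cite{bc}, the eleven trees in \cite{bh3}, and the non-bipartite ones in \cite{ckst}.
The last article names the lack of a better bound on the order as the obstacle to going further.
Ghorbani, Mohammadian, and Tayfeh-Rezaie \cite{gmt} proved a second finiteness theorem, for integral trees of a given nullity greater than $1$.

It is natural to ask how large the finite class with spectral radius $\rho$ is.
A standard argument, recalled in Lemma \ref{hoffman}, bounds the order of its members by $(2\rho)!=\rho^{(2+o(1))\rho}$.
The largest earlier examples that we know of have about the square root of this order.
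They are the trees with which Csikv\'ari \cite{csi} showed that integral trees have unbounded diameter, which have at most $(2\rho)^\rho$ vertices, and the Cayley graphs of symmetric groups generated by star transpositions \cite{cf, km}, which have $(\rho+1)!$ vertices.

In this article, we answer the question for trees, up to the constant in the base.
Let $N(\rho)$ be the maximum order of an integral tree with spectral radius $\rho$, and let $t(\rho)$ be the number of such trees up to isomorphism.
We prove that both $N(\rho)$ and $\log t(\rho)$ lie between
$$\left(\frac{c\rho^2}{\log\rho}\right)^{\rho}\quad\text{and}\quad\left(\frac{C\rho^2}{\log\rho}\right)^{\rho}$$
for some positive constants $c$ and $C$.
Thus the exponent $2$ in the bound for all connected integral graphs is best possible, and trees already attain it.
The construction also embeds every tree in an integral tree whose spectral radius is optimal up to a constant factor.

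We work with the rational functions $\varphi(T-v)/\varphi(T)$, which were applied to integral trees in \cite{cjs}.
Csikv\'ari's trees are our building blocks.
The idea of using the additive structure of these functions to prescribe eigenvalues appears in Salez's proof that every totally real algebraic integer is an eigenvalue of a tree \cite{sal}.
In our setting each vertex has at most $\rho^2$ branches, and the main new tool, Lemma \ref{round}, removes the arithmetic obstructions within this limit.

\section{Green functions of rooted trees}

This section collects the facts on rooted trees which are needed for the upper and lower bounds.

Let $T$ be a tree with root $v$.
For a vertex $u$, let $T_u$ be the subtree formed by $u$ and its descendants, rooted at $u$.
The {\sl branches} of $T$ are the trees $T_u$ where $u$ is a child of $v$.
The {\sl Green function} of $T$ is the $(v,v)$-entry of $(xI-A(T))^{-1}$, that is,
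$$G_T(x)=\frac{\varphi(T-v)}{\varphi(T)}=\sum_{\theta}\frac{\mu_T(\theta)}{x-\theta}.$$
Here $\mu_T(\theta)\geqslant0$ is the $(v,v)$-entry of the orthogonal projection onto the eigenspace of $\theta$, and these numbers add up to $1$.
We call $\theta$ {\sl visible} in $T$ if $\mu_T(\theta)>0$, or equivalently, if some eigenvector for $\theta$ is nonzero at $v$.
Let $d(T)$ be the number of visible eigenvalues.
By the Perron--Frobenius theorem, $\lambda_1(T)$ is visible, and we put $\omega(T)=\mu_T(\lambda_1(T))$.
If $T_1,\ldots,T_s$ are the branches of $T$, then expanding $\varphi(T)$ at $v$ gives the well-known recursion
\begin{equation}\label{rec}
\frac{1}{G_T(x)}=x-\sum_{i=1}^sG_{T_i}(x).
\end{equation}

\begin{lem}\label{basic}
Let $T$ be a rooted tree with branches $T_1,\ldots,T_s$.
\begin{itemize}
\item[{\rm (i)}] The zeros of $G_T$ are the numbers which are visible in at least one branch. There are $d(T)-1$ of them, and they strictly interlace the visible eigenvalues of $T$. In particular, $d(T_i)<d(T)$ and $\lambda_1(T_i)<\lambda_1(T)$ for all $i$.
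\item[{\rm (ii)}] We have
$$\sum_{i=1}^s\frac{\omega(T_i)}{(\lambda_1(T)-\lambda_1(T_i))^2}\leqslant\frac{1}{\omega(T)}.$$
\end{itemize}
\end{lem}

\begin{proof}
Since its residues are positive, $G_T$ has exactly one zero between any two consecutive poles and no other zero.
For the same reason, no poles cancel on the right side of \eqref{rec}. This proves (i).
For (ii), differentiate \eqref{rec} at $x=\lambda_1(T)$ to obtain
$$\frac1{\omega(T)}=1+\sum_{i=1}^s\sum_\theta\frac{\mu_{T_i}(\theta)}{(\lambda_1(T)-\theta)^2},$$
and keep only the terms with $\theta=\lambda_1(T_i)$.
\end{proof}

The subtrees $T_u$ of an integral tree need not be integral. The next lemma shows that there are few exceptions at each vertex.

\begin{lem}\label{few}
Let $T$ be an integral rooted tree with spectral radius $\rho$. Then every vertex has at most $2\rho$ children $u$ for which $T_u$ is not integral.
\end{lem}

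\begin{proof}
Fix a vertex $p$. For each such child $u$ of $p$, choose a non-integer eigenvalue $\theta_u$ of $T_u$ and an eigenvector $\xi_u$, extended by zeros to all of $T$.
If $\xi_u(u)=0$, then $\xi_u$ is an eigenvector of $T$, which is impossible.
So $\theta_u$ is visible in $T_u$, and we may assume that $\xi_u(u)=1$.
If $\theta_u=\theta_{u'}$ for two distinct children, then $\xi_u-\xi_{u'}$ is an eigenvector of $T$, which is again impossible.
By Lemma \ref{basic}, the numbers $\theta_u$ are therefore distinct zeros of $G_{T_p}$, and there are at most $d(T_p)-1\leqslant d(T)-1\leqslant2\rho$ of them.
\end{proof}

Since trees are bipartite, $G_T$ is an odd function.
We write $G_T(x)=x\,g_T(x^2)$ and use $y$ for the variable $x^2$. Then \eqref{rec} becomes
\begin{equation}\label{recy}
1-\frac{1}{y\,g_T(y)}=\sum_{i=1}^sg_{T_i}(y).
\end{equation}

\begin{deff}
A rational function is {\sl elementary} if it has the form
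\begin{equation}\label{elem}
g(y)=\frac{(y-a_1^2)\cdots(y-a_{k-1}^2)}{(y-z_1^2)\cdots(y-z_k^2)}
\end{equation}
for some $k\geqslant1$ and integers $0\leqslant z_1\leqslant a_1\leqslant z_2\leqslant\cdots\leqslant a_{k-1}\leqslant z_k$.
A {\sl sum of elementary functions} is always finite, and it may be empty or contain repeated terms.
\end{deff}

After common factors are cancelled, an elementary function has the form \eqref{elem} with $z_1<a_1<\cdots<z_k$.
Hence its poles are simple, and its residues are positive and add up to $1$.

\begin{lem}\label{join}
Let $g$ be elementary with largest pole $z^2$, where $z\geqslant0$. Suppose that $1-1/(yg)=g_{T_1}+\cdots+g_{T_s}$ for some integral rooted trees $T_1,\ldots,T_s$.
Then the rooted tree $T$ with branches $T_1,\ldots,T_s$ is integral, $g_T=g$, and $\lambda_1(T)=z$.
\end{lem}

\begin{proof}
By \eqref{recy}, $g_T=g$. Thus the poles of $G_T$ are integers and the largest of them is $z$.
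As $\varphi(T)=\varphi(T_1)\cdots\varphi(T_s)/G_T$, every eigenvalue of $T$ is an eigenvalue of a branch or a pole of $G_T$.
\end{proof}

For any numbers $z_1,\ldots,z_n$ and $a_1,\ldots,a_n$, put
\begin{equation}\label{fl}
f_l=\frac{1}{y-z_l^2}\prod_{m<l}\frac{y-a_m^2}{y-z_m^2}\qquad(1\leqslant l\leqslant n).
\end{equation}
We shall often use the telescoping identity
\begin{equation}\label{tele}
1-\prod_{m=1}^n\frac{y-a_m^2}{y-z_m^2}=\sum_{l=1}^n(a_l^2-z_l^2)f_l.
\end{equation}
The next lemma restates the construction of Csikv\'ari \cite{csi}. We include its short proof.

\begin{lem}\label{csik}
For every elementary function $g$, there is an integral rooted tree $\mathcal{C}(g)$ with $g_{\mathcal{C}(g)}=g$.
\end{lem}

\begin{proof}
Write $g$ in the form \eqref{elem} without common factors, and use induction on $z_k$.
If $z_k=0$, then $g=1/y$ and we take a single vertex.
Otherwise, put $a_0=0$. By \eqref{tele},
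$$1-\frac1{yg}=1-\prod_{l=1}^k\frac{y-z_l^2}{y-a_{l-1}^2}=\sum_{l=1}^k(z_l^2-a_{l-1}^2)h_l,\quad\text{where}\quad h_l=\frac{(y-z_1^2)\cdots(y-z_{l-1}^2)}{(y-a_0^2)\cdots(y-a_{l-1}^2)}.$$
Each $h_l$ is elementary and its poles are less than $z_k^2$.
Let the branches of $\mathcal{C}(g)$ be $z_l^2-a_{l-1}^2$ copies of $\mathcal{C}(h_l)$ for $l=1,\ldots,k$, and apply Lemma \ref{join}.
\end{proof}

\section{Upper bounds on the order}

Here we bound the order of an integral tree in terms of its spectral radius.
We first record the bound for arbitrary graphs. For regular graphs, it is the usual application of the Hoffman polynomial \cite{hof}.

\begin{lem}\label{hoffman}
A connected integral graph $G$ with spectral radius $\rho$ has at most $(2\rho)!$ vertices.
\end{lem}

\begin{proof}
Let $\xi$ be the positive unit eigenvector for $\rho$. The integer matrix $\prod_{i=-\rho}^{\rho-1}(A(G)-iI)$ equals $(2\rho)!\,\xi\xi^\top$.
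Its diagonal entries are positive integers and its trace is $(2\rho)!$.
\end{proof}

For trees we can save a further factor of about $(\log\rho)^\rho$.
The reason is the next lemma which, together with Lemma \ref{basic}(ii), limits the number of deep branches at a vertex.

\begin{lem}\label{weight}
Let $T$ be a rooted tree with $\theta=\lambda_1(T)$ and $d=d(T)\geqslant2$. If all zeros and poles of $G_T$ are integers, then $d\leqslant\theta+1$ and
$$\omega(T)^2\geqslant\frac{1}{4\theta(\theta-d+2)}.$$
\end{lem}

\begin{proof}
Write the zeros of $G_T$ as $\theta-\alpha_i$ and the poles other than $\theta$ as $\theta-\beta_i$, where
$$1\leqslant\alpha_1<\beta_1<\cdots<\alpha_{d-1}<\beta_{d-1}=2\theta.$$
These numbers are integers. So $s=\theta-d+1$ is nonnegative, and $\beta_i\leqslant2\theta-2(d-1-i)=2(s+i)$. It follows that
$$\omega(T)=\prod_{i=1}^{d-1}\frac{\alpha_i}{\beta_i}=\frac{\alpha_1}{2\theta}\prod_{i=1}^{d-2}\frac{\alpha_{i+1}}{\beta_i}\geqslant\frac1{2\theta}\prod_{i=1}^{d-2}\left(1+\frac1{2(s+i)}\right).$$
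The square of the $i$th factor in the last product is at least $(s+i+1)/(s+i)$.
Therefore $\omega(T)^2\geqslant(s+d-1)/(4\theta^2(s+1))$, which is the assertion.
\end{proof}

\begin{thm}\label{upper}
There is a constant $C$ such that $N(\rho)\leqslant(C\rho^2/\log\rho)^\rho$ for all integers $\rho\geqslant2$.
\end{thm}

\begin{proof}
Let $T$ be an integral tree with spectral radius $\rho$.
Its diameter is at most $2\rho$, so we can choose a root $v_0$ within distance $\rho$ of every vertex.
We count the vertices of $T$ by counting the paths $v_0,v_1,\ldots,v_D$ which start at the root.

For such a path, put $d_j=d(T_{v_j})$ and $\theta_j=\lambda_1(T_{v_j})$, and let $I$ be the set of those $j$ for which $T_{v_j}$ is integral.
The {\sl type} of the path consists of $I$ and the sequences $(d_j)_{0\leqslant j\leqslant D}$ and $(\theta_j)_{j\in I}$.
Both sequences are strictly decreasing by Lemma \ref{basic}.
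So a type is determined by two subsets of $\{0,\ldots,\rho\}$ and one subset of $\{1,\ldots,2\rho+1\}$, and there are at most $2^{4\rho+3}$ types.
It is thus enough to bound the number of paths of one fixed type.

Let $B=D+1-|I|$ and $\tau=\rho-D+B+1$. As $0\in I$ and $D\leqslant\rho$, we have $B<\tau\leqslant\rho+1$.
If $j\in I$, then at least $j-B$ smaller indices belong to $I$, and so
\begin{equation}\label{slack}
\theta_j\leqslant\rho-j+B\quad\text{and}\quad\theta_j-d_j+2\leqslant\tau.
\end{equation}
The second inequality follows from the first one and $d_j\geqslant D-j+1$.

Call an index $j<D$ {\sl good} if $j,j+1\in I$ and $d_j=d_{j+1}+1$, and {\sl bad} otherwise.
If $j$ is good, then by Lemma \ref{basic}(i) the zeros of $G_{T_{v_j}}$ are exactly the visible eigenvalues of $T_{v_{j+1}}$, which are integers.
Hence Lemma \ref{weight} and \eqref{slack} give
\begin{equation}\label{good}
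\omega(T_{v_j})^2\geqslant\frac1{4\rho\tau}\qquad\text{for every good }j.
\end{equation}

We claim that there are at most $3\tau$ bad indices.
At most $2B$ indices $j<D$ fail to satisfy $j,j+1\in I$.
If some index satisfies it, let $i$ be the least one.
The visible eigenvalues of $T_{v_i}$ and those of $T_{v_{i+1}}$ form disjoint sets of integers in $[-\theta_i,\theta_i]$.
So $2d_{i+1}+1\leqslant d_i+d_{i+1}\leqslant2\theta_i+1$, and \eqref{slack} yields
$$\sum_{j=i+1}^{D-1}(d_j-d_{j+1}-1)\leqslant d_{i+1}-(D-i)\leqslant\theta_i-(D-i)\leqslant\tau-1.$$
Therefore at most $\tau$ of the indices with $j,j+1\in I$ are bad, and the claim follows.

Now suppose that $v_0,\ldots,v_j$ are given.
We bound the number of vertices $v_{j+1}$ which come next on some path of our type.
\begin{itemize}
\item[(a)] If $j+1\notin I$, then there are at most $2\rho$ of them by Lemma \ref{few}. This case occurs for exactly $B$ values of $j$.
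\item[(b)] If $j$ and $j+1$ are both good, then \eqref{good} applies to $v_j$ and to every candidate for $v_{j+1}$. By Lemma \ref{basic}(ii), there are at most $4\rho\tau(\theta_j-\theta_{j+1})^2$ candidates.
\item[(c)] Otherwise, we use the bound $\rho^2$ on the degree. In this case $j$ is bad, $j+1$ is bad, or $j+1=D$. So it occurs at most $7\tau$ times.
\end{itemize}
The differences $\theta_j-\theta_{j+1}$ in (b) are positive integers with sum at most $\rho$, so their product is at most $2^\rho$.
Moreover, $\max\{1,\rho/\tau\}^{\tau}\leqslant e^{\rho}$.
Hence the number of paths of our type is at most
$$(2\rho)^B\,(4\rho\tau)^{D-B}\,4^\rho\,e^{7\rho}\leqslant(16e^7\rho)^\rho\,\tau^{\rho+1-\tau}\leqslant(32e^7\rho)^\rho\,\tau^{\rho-\tau}.$$
It remains to see that $\tau^{\rho-\tau}\leqslant(\rho/\log\rho)^\rho$.
Write $\tau=\sigma\rho/\log\rho$. The inequality is clear if $\sigma\leqslant1$.
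If $\sigma>1$, then $\tau\geqslant\sqrt\rho$, so $\tau^{-\tau}\leqslant e^{-\sigma\rho/2}$, and the inequality follows from $\sigma e^{-\sigma/2}\leqslant1$.
\end{proof}

\section{Sums of elementary functions}

To construct large integral trees by Lemma \ref{join}, we have to write given rational functions as sums of elementary ones.
A function with nonnegative integer residues is easy to handle, since each $1/(y-u^2)$ is elementary.
The functions that we meet have residues with very large denominators.
We show that their fractional parts can be removed by subtracting a sum of elementary functions with small residues.
We begin with a lemma on squares in a short interval.

\begin{lem}\label{squares}
Let $p,q$ be positive integers with $q-p\geqslant2$, and let $k=\lfloor11+36q/(q-p)^2\rfloor$.
For every positive integer $M\leqslant q^2-p^2$, each residue class modulo $M$ contains a sum of exactly $k$ squares of integers from $[p,q]$.
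\end{lem}

\begin{proof}
Put $\delta=\lfloor(q-p)/2\rfloor\geqslant(q-p)/3$, $m=p+\delta$, and $\psi(t)=(m+t)^2-m^2$.
As $\psi(0)=0$, it suffices to write each integer $X$ with $0\leqslant X<q^2-p^2$ as a sum of at most $k$ values $\psi(t)$ at integers $t$ with $|t|\leqslant\delta$.

We have $\psi(\delta)=\delta(2p+3\delta)\geqslant(q^2-p^2)/3$.
After subtracting $\psi(\delta)$ at most twice, we may assume that $0\leqslant X<\psi(\delta)$.
Let $t\geqslant-1$ be the largest integer with $t\equiv X\pmod2$ and $\psi(t)\leqslant X$.
Then $t<\delta$ and $X-\psi(t)=2r$ for an integer $r\geqslant0$.
Also $2r<\psi(t+2)-\psi(t)=4(m+t+1)\leqslant4q$.
By division with remainder and Lagrange's four-square theorem, $r$ is a sum of at most $2q/\delta^2+4$ squares, none of which exceeds $\delta^2$.
Finally, $2s^2=\psi(s)+\psi(-s)$. We have used at most $11+4q/\delta^2$ terms in all, and hence at most $k$.
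\end{proof}

For the rest of this section, let $n\geqslant2$ and let $u_1<\cdots<u_n<w$ be positive integers with
\begin{equation}\label{gaps}
u_{m+1}-u_m\geqslant2\quad(1\leqslant m<n)\qquad\text{and}\qquad w-u_n\geqslant u_n-u_1.
\end{equation}
In particular, $w-u_n\geqslant n$.
Let $\mathcal{V}$ be the real span of the functions
$$\frac1{y-u_1^2},\ \ldots,\ \frac1{y-u_n^2},\ \frac1{y-w^2},$$
and let $E$ be their sum. For $f,g\in\mathcal{V}$, we write $f\preccurlyeq g$ if all residues of $g-f$ are nonnegative.

\begin{lem}\label{round}
For every $\varepsilon>0$, there is a number $K_\varepsilon$ such that the following holds whenever $n\geqslant K_\varepsilon$ and $w\geqslant K_\varepsilon n$.
Let $z_1,\ldots,z_n$ be the numbers $u_1,\ldots,u_n$ in increasing or in decreasing order.
Let $a_m$ be an integer between $z_m$ and $z_{m+1}$ for $1\leqslant m<n$, and define $f_1,\ldots,f_n$ by \eqref{fl}.
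Suppose that $f\in\mathcal{V}$ and that $(y-w^2)f$ is a linear combination of $f_1,\ldots,f_n$ with coefficients in $\mathbb{Z}[y]$.
Then there is a sum $Q$ of elementary functions from $\mathcal{V}$ such that all residues of $f-Q$ are integers and
$$Q\preccurlyeq\varepsilon w\,(E+f_1+\cdots+f_n).$$
\end{lem}

\begin{proof}
Let $L=\lceil752/\varepsilon\rceil$ and $K_\varepsilon=L^2$. Put $f_0=1$ and $z_0=w$, and define
$$e_{l,i}=\frac{f_l}{(y-z_i^2)(y-w^2)}\qquad(0\leqslant l<i\leqslant n).$$
Let $\Lambda_{-1}$ consist of the sums of a polynomial in $\mathbb{Z}[y]$ and a member of $\mathcal{V}$ with integer residues.
This is a $\mathbb{Z}[y]$-module. For $0\leqslant l<n$, let
$$\Lambda_l=\Lambda_{l-1}+\sum_{i>l}\mathbb{Z}[y]\,e_{l,i}.$$
Put $\pi_1=1$ and $\pi_l=y-a_{l-1}^2$ for $l\geqslant2$. For $1\leqslant l\leqslant n$, we have $f_l=\pi_lf_{l-1}/(y-z_l^2)$, and so $f_l/(y-w^2)=\pi_le_{l-1,l}$.
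It follows that $f\in\Lambda_{n-1}$. It also follows that
$$(y-z_l^2)e_{l,i}=\pi_le_{l-1,i}\quad\text{and}\quad(y-z_i^2)e_{l,i}=\pi_le_{l-1,l}\qquad(1\leqslant l<i\leqslant n).$$
Thus $(y-z_l^2)e_{l,i}$ and $(y-z_i^2)e_{l,i}$ lie in $\Lambda_{l-1}$, and this is clearly true for $l=0$ as well.
Consequently, for $P\in\mathbb{Z}[y]$, the class of $Pe_{l,i}$ modulo $\Lambda_{l-1}$ depends only on the class of the integer $P(z_i^2)$ modulo $M_{l,i}=|z_i^2-z_l^2|$.

We now show that each class modulo $M_{l,i}$ is obtained from a short sum of elementary multiples of $e_{l,i}$.
For $l\geqslant1$, we use the functions
\begin{equation}\label{child}
(y-s^2)(y-t^2)e_{l,i}=f_l\cdot\frac{y-s^2}{y-z_i^2}\cdot\frac{y-t^2}{y-w^2},
\end{equation}
where $s$ is an integer in the closed interval with ends $z_l$ and $z_i$, and $t$ is an integer in $[u_n,w]$.
They are elementary for either order of $z_1,\ldots,z_n$. There are three cases.
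\begin{itemize}
\item[(a)] Let $l=0$. We use the elementary functions $(y-s^2)e_{0,i}$ with $s\in[z_i,w]$. By Lemma \ref{squares}, at most $k_0=11+36w/n^2$ of them suffice.
\item[(b)] Let $l\geqslant1$ and $i-l\leqslant L$. Let $s$ take three consecutive admissible values, which is possible by \eqref{gaps}. The three integers $z_i^2-s^2$ have greatest common divisor $1$, since their successive differences are consecutive odd numbers. So every class modulo $M_{l,i}$ has the form $\sum_sr_s(z_i^2-s^2)$ with integers $r_s$. By \eqref{gaps}, $M_{l,i}\leqslant w^2-u_n^2$. Hence, by Lemma \ref{squares}, each $r_s$ is congruent to a sum of at most $k_0$ numbers $z_i^2-t^2$ with $t\in[u_n,w]$. Thus at most $3k_0$ functions \eqref{child} suffice.
\item[(c)] Let $l\geqslant1$ and $i-l>L$. We argue as in (b) with the roles of $s$ and $t$ exchanged. That is, we restrict $t$ to $\{w-2,w-1,w\}$ and apply Lemma \ref{squares} to the interval with ends $z_l$ and $z_i$. At most $33+108w/(i-l)^2$ functions \eqref{child} suffice.
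\end{itemize}
Therefore any member of $\Lambda_l$ can be moved into $\Lambda_{l-1}$ by subtracting one such sum for each $i>l$.
Starting from $f$, we do this for $l=n-1,\ldots,0$, and we let $Q$ be the sum of all the subtracted functions.
Then $f-Q\in\Lambda_{-1}$, so its residues are integers.

It remains to estimate $Q$. Since $n\geqslant L^2$ and $w\geqslant L^2n$, the total number of functions used in (a) and (b) is at most
$$(3L+1)nk_0\leqslant44Ln+\frac{144Lw}{n}\leqslant\frac{188w}{L}.$$
Each of them has residues at most $1$, so their sum is $\preccurlyeq(188w/L)E$.

Let $h$ be a function used in (c). At every pole of $f_l$, the last two factors in \eqref{child} take values in $[0,1]$.
The residue of $h$ at $z_i^2$ is at most $1$.
The product of the first two factors is elementary and has no pole greater than $u_n^2$, so its value at $w^2$ is at most $1/(w^2-u_n^2)$.
Hence the residue of $h$ at $w^2$ is at most $(w^2-t^2)/(w^2-u_n^2)\leqslant4/n$. Altogether,
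$$h\preccurlyeq f_l+\frac1{y-z_i^2}+\frac{4/n}{y-w^2}.$$
The number of functions used in (c) with a fixed $l$, or with a fixed $i$, is at most $33n+108w/L\leqslant141w/L$.
So the sum of all functions used in (c) is $\preccurlyeq(141w/L)(f_1+\cdots+f_n+4E)$.
As $188+4\cdot141=752$, the result follows.
\end{proof}

\section{Large integral trees}

We now construct integral trees level by level. From one level to the next, every positive visible eigenvalue increases by exactly $1$.
Most of these eigenvalues are spaced $2$ apart, as in Csikv\'ari's tree with eigenvalues $0,\pm1,\ldots,\pm\rho$.
Near the top of the spectrum, we let the spacing grow gradually.
This makes room for many more copies of the previous level.

\begin{deff}
For $n\geqslant2$ and $1\leqslant m\leqslant n$, put
$$p_m=\left\lfloor4n-4\sqrt{n(n+1-m)}\right\rfloor\qquad\text{and}\qquad S_m=\sum_{\substack{1\leqslant i\leqslant n\\ i\neq m}}\frac1{p_m-p_i}.$$
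\end{deff}

\begin{lem}\label{pattern}
We have $p_1=0$, $p_n<4n$, and $p_{m+1}-p_m\geqslant2$ for $1\leqslant m<n$. Moreover, $e^{2S_m}=O(m/n)$ for $1\leqslant m\leqslant n$.
\end{lem}

\begin{proof}
Let $P_m=4n-4\sqrt{nk}$, where $k=n+1-m$. For $m<n$, we have $P_{m+1}-P_m=4\sqrt n/(\sqrt k+\sqrt{k-1})>2$, and the first statement follows.
The numbers $p_m-p_i$ and $P_m-P_i$ differ by less than $1$, and both have absolute value at least $2|m-i|$.
So replacing $p$ by $P$ changes $S_m$ by $O(1)$. Thus
$$S_m=\frac1{4\sqrt n}\sum_{\substack{1\leqslant k'\leqslant n\\ k'\neq k}}\left(\frac1{\sqrt{k'}+\sqrt k}+\frac{2\sqrt k}{k'-k}\right)+O(1)=\frac12\sqrt{\frac kn}\,\log\frac mk+O(1).$$
With $x=k/n\in(0,1]$, we can write
$$\sqrt x\,\log\frac mk=\log\frac mn+(1-\sqrt x)\log\frac nm+\sqrt x\,\log\frac1x.$$
Since $1-\sqrt x\leqslant m/n$, each of the last two terms is at most $1$. Hence $2S_m\leqslant\log(m/n)+O(1)$.
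\end{proof}

\begin{deff}
Fix $n\geqslant2$. For a positive integer $j$, put $u_m=j+p_m$ for $1\leqslant m\leqslant n$ and $u_{n+1}=w=j+8n$. Define
$$H_j=1-\prod_{m=1}^{n+1}\frac{y-(u_m+1)^2}{y-u_m^2},\qquad\gamma_j=\frac1{y-u_1^2}\prod_{m=2}^{n+1}\frac{y-(u_m-1)^2}{y-u_m^2},$$
$$F_j=\prod_{\substack{0\leqslant a\leqslant j-2\\ a\equiv j\ ({\rm mod}\ 2)}}\frac{y-(a+1)^2}{y-a^2},\qquad g_j=F_j\gamma_j.$$
A {\sl tree of level $j$} is an integral rooted tree $T$ with $g_T=g_j$.
\end{deff}

By Lemma \ref{pattern}, the numbers $u_1,\ldots,u_n,w$ satisfy \eqref{gaps}, and $g_j$ is elementary.
So trees of level $j$ exist by Lemma \ref{csik}, and they have spectral radius $j+8n$.

\begin{lem}\label{decomp}
There are an integer $K\geqslant8$ and a constant $\kappa\in(0,1)$ such that, for all integers $n\geqslant K$, $j\geqslant Kn$, and $0\leqslant b\leqslant\kappa jn$, the function $H_j-b\gamma_j$ is a sum of elementary functions from $\mathcal{V}$.
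\end{lem}

\begin{proof}
Assume that $j\geqslant8n$, so that $w\leqslant2j$.
Let $f_1^+,\ldots,f_n^+$ be the functions \eqref{fl} for $u_1,\ldots,u_n$ in increasing order with $a_m=z_m+1$.
Let $f_1^-,\ldots,f_n^-$ be those for the decreasing order with $a_m=z_m-1$.
All of them are elementary. Put
$$\Pi^\pm=\prod_{m=1}^n\frac{y-(u_m\pm1)^2}{y-u_m^2}.$$
From \eqref{tele} and the definitions, we obtain
\begin{align}
H_j&=1-\Pi^+\cdot\frac{y-(w+1)^2}{y-w^2}=\sum_{l=1}^n(2u_l+1)f_l^++(2w+1)f_n^+\cdot\frac{y-(u_n+1)^2}{y-w^2},\label{hplus}\\
\Pi^--1&=\sum_{l=1}^n(2u_{n+1-l}-1)f_l^-,\label{hminus}\\
\gamma_j&=f_n^-\cdot\frac{y-(w-1)^2}{y-w^2}=\frac{\Pi^-}{y-(j-1)^2}\cdot\frac{y-(w-1)^2}{y-w^2}.\label{gam}
\end{align}

For $m\leqslant n$, the residue of $\Pi^\pm$ at $u_m^2$ is
$$\mp(2u_m\pm1)\prod_{\substack{1\leqslant i\leqslant n\\ i\neq m}}\left(1\mp\frac1{u_m-u_i}\right)\left(1\pm\frac1{u_m+u_i}\right).$$
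Here $|u_m-u_i|\geqslant2|m-i|$ and $u_m+u_i\geqslant2n$. As $|\log(1+x)-x|\leqslant x^2$ for $|x|\leqslant1/2$, this residue has absolute value $\Theta(je^{\mp S_m})$.
Since $w-u_m\geqslant4n$ for all $m\leqslant n$, we also have $\Pi^\pm(w^2)=\Theta(1)$, and the factors $(y-(w\pm1)^2)/(y-w^2)$ take values $\Theta(1)$ at $u_m^2$.
Finally, $u_m^2-(j-1)^2\geqslant jm$ and $w^2-(j-1)^2\geqslant jn$.
We thus get the following estimates for the residues, all of which are nonnegative.
$$\begin{array}{c|ccc}
&H_j&\Pi^--1&\gamma_j\\ \hline
\text{at }u_m^2\ (m\leqslant n)&\Theta(je^{-S_m})&O(je^{S_m})&O(e^{S_m}/m)\\
\text{at }w^2&\Theta(j)&0&O(1/n)
\end{array}$$
By Lemma \ref{pattern}, each of $1$, $e^{S_m}$, and $ne^{S_m}/m$ is $O(e^{-S_m})$.
In view of \eqref{hplus} and \eqref{hminus}, there is therefore an absolute constant $C_0\geqslant1$ such that each of the four functions
$$jE,\qquad j\sum_{l=1}^nf_l^+,\qquad j\sum_{l=1}^nf_l^-,\qquad jn\gamma_j$$
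is $\preccurlyeq C_0H_j$.

Put $\varepsilon=1/(16C_0)$ and $\kappa=1/(2C_0)$, and let $K\geqslant\max\{8,K_\varepsilon\}$ be an integer.
By \eqref{hplus}, Lemma \ref{round} applies to $H_j$ with the functions $f_l^+$.
By \eqref{gam}, it applies to $-b\gamma_j$ with the functions $f_l^-$.
Let $Q^+$ and $Q^-$ be the resulting sums. Then
$$Q^++Q^-\preccurlyeq2\varepsilon j\left(2E+\sum_{l=1}^nf_l^++\sum_{l=1}^nf_l^-\right)\preccurlyeq\tfrac12H_j\qquad\text{and}\qquad b\gamma_j\preccurlyeq\tfrac12H_j.$$
So the residues of $H_j-b\gamma_j-Q^+-Q^-$ are nonnegative integers.
This function is therefore a sum of the elementary functions $1/(y-u_m^2)$, $1\leqslant m\leqslant n+1$, and the proof is complete.
\end{proof}

\begin{lem}\label{step}
Let $n\geqslant K$, $j\geqslant Kn$, and $b_j=\lfloor\kappa jn\rfloor$.
There is a finite list of rooted trees which, together with any $b_j$ trees of level $j$, forms the list of branches of a tree of level $j+1$.
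\end{lem}

\begin{proof}
It follows from the definitions that $F_jF_{j+1}=(y-j^2)/y$ and $1/\gamma_{j+1}=(y-j^2)(1-H_j)$.
Hence $1/(yg_{j+1})=F_j(1-H_j)$, and so
$$1-\frac1{yg_{j+1}}=b_jg_j+(1-F_j)+F_j(H_j-b_j\gamma_j).$$
By \eqref{tele}, $1-F_j$ is a sum of elementary functions.
The product of $F_j$ and an elementary function with no pole less than $j^2$ is elementary.
Thus, by Lemma \ref{decomp}, $F_j(H_j-b_j\gamma_j)$ is a sum of elementary functions too.
Take the trees $\mathcal{C}(h)$, where $h$ runs over the terms of these two sums, and apply Lemma \ref{join}.
\end{proof}

Our first conclusion is an embedding theorem.

\begin{thm}\label{embed}
There is a constant $C$ such that every tree with radius $r$ and maximum degree $\Delta\geqslant1$ is a subtree of an integral tree with spectral radius at most $r+C\sqrt\Delta$.
\end{thm}

\begin{proof}
Choose $n=O(\sqrt\Delta)$ such that $n\geqslant K$ and $\kappa Kn^2\geqslant\Delta$.
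Start with a tree of level $Kn$ and apply Lemma \ref{step} $r$ times.
The resulting integral tree has spectral radius $r+(K+8)n$.
It contains the complete $\Delta$-ary tree of depth $r$, and hence the given tree.
\end{proof}

Any integral tree containing the given tree has radius at least $r$ and maximum degree at least $\Delta$, so its spectral radius is at least $\max\{r,\sqrt\Delta\}$.
Thus Theorem \ref{embed} is optimal up to a constant factor for every tree, and it is asymptotically optimal when $\Delta=o(r^2)$.

We can now prove the main result.

\begin{thm}\label{main}
There are positive constants $c$ and $C$ such that, for every integer $\rho\geqslant2$, both $N(\rho)$ and $\log t(\rho)$ lie between $(c\rho^2/\log\rho)^\rho$ and $(C\rho^2/\log\rho)^\rho$.
\end{thm}

\begin{proof}
There are at most $4^N$ trees with at most $N$ vertices, so both upper bounds follow from Theorem \ref{upper}.
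The star $K_{1,\rho^2}$ and the subdivision of $K_{1,\rho^2-1}$ are integral with spectral radius $\rho$, and so $t(\rho)\geqslant2$.
It is therefore enough to prove the lower bounds for large $\rho$.

Put $n=\lfloor\rho/\log\rho\rfloor$, $j_0=Kn$, $j_1=\rho-8n$, and $\ell=j_1-j_0$. Trees of level $j_1$ have spectral radius $\rho$.
As $\rho$ is large, we have $n\geqslant K$, $\ell\geqslant\rho/2$, and $2\rho<b_j\leqslant\rho^2$ for $j_0\leqslant j<j_1$.
Repeated use of Lemma \ref{step} gives
\begin{equation}\label{prod}
N(\rho)\geqslant\prod_{j=j_0}^{j_1-1}b_j\geqslant\left(\frac{\kappa n}2\right)^{\ell}\ell!\geqslant\left(\frac{c_1\rho^2}{\log\rho}\right)^{\ell}\geqslant\left(\frac{c_2\rho^2}{\log\rho}\right)^{\rho}
\end{equation}
for some constants $c_1,c_2\in(0,1)$.
The last inequality holds since $\rho-\ell=(K+8)n$ and $\rho^n\leqslant e^\rho$.

Let $V_j$ be the number of trees of level $j$, up to isomorphism of rooted trees.
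In Lemma \ref{step}, different multisets of $b_j$ trees of level $j$ give different rooted trees. Hence
\begin{equation}\label{count}
V_{j+1}\geqslant\binom{V_j+b_j-1}{b_j}\geqslant\left(\frac{V_j}{b_j}\right)^{b_j}\qquad(j_0\leqslant j<j_1).
\end{equation}
Let $w=j_0+8n$. By the proof of Lemma \ref{csik}, exactly $2w+1$ branches of $\mathcal{C}(g_{j_0+1})$ have spectral radius $w$.
The tree of level $j_0+1$ given by Lemma \ref{step} has at least $b_{j_0}>2w+1$ such branches.
So $V_{j_0+1}\geqslant2$. Now \eqref{count} yields $V_{j_0+2}>\rho$ and then $V_{j_0+3}\geqslant\binom{2\rho}{\rho}\geqslant\rho^4$.
From this level on, \eqref{count} gives $V_{j+1}\geqslant V_j^{b_j/2}$, and therefore
$$\log V_{j_1}\geqslant\prod_{j=j_0+3}^{j_1-1}\frac{b_j}2\geqslant2^{-\rho}\rho^{-6}\prod_{j=j_0}^{j_1-1}b_j.$$
A tree counted by $t(\rho)$ can be rooted in at most $N(\rho)$ ways, so $\log t(\rho)\geqslant\log V_{j_1}-O(\rho\log\rho)$.
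The lower bound on $\log t(\rho)$ now follows from \eqref{prod}.
\end{proof}

Combining Theorem \ref{main} with Lemma \ref{hoffman}, we obtain the corresponding result for graphs.

\begin{cor}
The maximum order of a connected integral graph with spectral radius $\rho$ is $\rho^{(2+o(1))\rho}$, and the number of such graphs is $\exp\big(\rho^{(2+o(1))\rho}\big)$.
\end{cor}

\begin{proof}
Trees give both lower bounds. By Lemma \ref{hoffman}, the order $n$ of such a graph is at most $(2\rho)!$.
Its degrees are at most $\rho^2$, and there are at most $(n+1)^{n\rho^2}$ graphs of order $n$ with this property.
\end{proof}

The integral trees with spectral radius $\rho$ have at most $(N(\rho)+1)^{2\rho+1}=\exp(O(\rho^2\log\rho))$ different spectra.
So Theorem \ref{main} also gives an integral analogue of Schwenk's theorem on cospectral trees \cite{sch}.

\begin{cor}
As $\rho\to\infty$, almost every integral tree with spectral radius $\rho$ has the same spectrum as another tree.
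\end{cor}

We close with three questions which our arguments do not settle.
First, does $N(\rho)^{1/\rho}\rho^{-2}\log\rho$ converge?
Second, our lower and upper bounds on the maximum order of a connected integral graph differ by a factor $(\Theta(\log\rho))^\rho$. Can graphs with cycles exceed the bound of Theorem \ref{upper} for every $C$?
Third, the largest connected $k$-regular integral graph has between $(k+1)!$ and $(2k)!$ vertices, and our construction does not produce regular graphs. Which exponent is correct for them?

\begin{thebibliography}{99}

\bibitem{bh3} A.E. Brouwer and W.H. Haemers, The integral trees with spectral radius 3, {\sl Linear Algebra Appl.} 429 (2008), 2710--2718.

\bibitem{bh} A.E. Brouwer and W.H. Haemers, {\sl Spectra of Graphs}, Springer, New York, 2012.

\bibitem{bc} F.C. Bussemaker and D. Cvetkovi\'c, There are exactly 13 connected, cubic, integral graphs, {\sl Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz.} 544--576 (1976), 43--48.

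\bibitem{cf} G. Chapuy and V. F\'eray, A note on a Cayley graph of $S_n$, arXiv:1202.4976.

\bibitem{ckst} T. Chung, J. Koolen, Y. Sano, and T. Taniguchi, The non-bipartite integral graphs with spectral radius three, arXiv:1011.6133.

\bibitem{cjs} G. Coutinho, E. Juliano, and T.J. Spier, The spectrum of symmetric decorated paths, arXiv:2305.09406.

\bibitem{csi} P. Csikv\'ari, Integral trees of arbitrarily large diameters, {\sl J. Algebraic Combin.} 32 (2010), 371--377.

\bibitem{cve} D. Cvetkovi\'c, Cubic integral graphs, {\sl Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz.} 498--541 (1975), 107--113.

\bibitem{gmt} E. Ghorbani, A. Mohammadian, and B. Tayfeh-Rezaie, Integral trees with given nullity, arXiv:1207.1802.

\bibitem{har} F. Harary and A.J. Schwenk, Which graphs have integral spectra?, in: {\sl Graphs and Combinatorics}, Lecture Notes in Math. 406, Springer, Berlin, 1974, 45--51.

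\bibitem{hof} A.J. Hoffman, On the polynomial of a graph, {\sl Amer. Math. Monthly} 70 (1963), 30--36.

\bibitem{km} R. Krakovski and B. Mohar, Spectrum of Cayley graphs on the symmetric group generated by transpositions, {\sl Linear Algebra Appl.} 437 (2012), 1033--1039.

\bibitem{sal} J. Salez, Every totally real algebraic integer is a tree eigenvalue, {\sl J. Combin. Theory Ser. B} 111 (2015), 249--256.

\bibitem{sch} A.J. Schwenk, Almost all trees are cospectral, in: {\sl New Directions in the Theory of Graphs}, Academic Press, New York, 1973, 275--307.

\end{thebibliography}

\end{document}
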